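\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hh}{H^{1/2}(\partial\Omega)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of unique reconstruction for\\ a quasi-linear elliptic model of an electrolyser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alberti, Gerner and Santacesaria showed that boundary data, together with interior temperature data, determine the non-linear diffusion coefficients and the electric potential in a static model of an electrolyser. Their proof rests on a non-local linearisation lemma and on Haberman's uniqueness theorem for the Calder\'on problem. We give a short proof that quotes neither. The potential is recovered first, from uniqueness for a linear Dirichlet problem. The diffusion coefficients then require only the continuous dependence of a linear equation on its coefficient. The resulting Calder\'on problem for Lipschitz conductivities is solved directly, starting from the classical $L^2$ Carleman estimate. The proof applies to Lipschitz potentials and to Lipschitz domains whose boundary may be disconnected.
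\end{abstract}

\section{Introduction}

An electrolyser uses an electric current to split water into hydrogen and oxygen. Its performance depends on how the diffusion of the ions and the electric potential respond to the concentrations and to the temperature inside the cell. These laws are not known in advance and have to be inferred from measurements. Alberti, Gerner and Santacesaria \cite{AGS} formulated this task as an inverse problem for a quasi-linear elliptic system. Their main theorem \cite[Theorem 3.5]{AGS} says that boundary fluxes, boundary voltages and interior temperatures determine the diffusion coefficients, and determine the potential up to a constant.

Our aim is to prove this theorem by simpler means. The proof in \cite{AGS} has two substantial ingredients. One is an extension of Sun's linearisation lemma \cite{Sun} to systems with non-local coefficients. The other is uniqueness in the Calder\'on problem for Lipschitz conductivities, quoted from Haberman \cite{Hab}, whose proof uses Fourier restriction theory.

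We dispense with the first ingredient. The potential can be identified before the fluxes are used at all. After that, each solution is regarded as a solution of a linear equation with its own coefficient. The size of a boundary perturbation then cancels exactly, and the continuity statement that yields existence of solutions also yields the reduction to the Calder\'on problem.

The second ingredient is a special case of the theorem, so no proof can avoid it, cf.\ Remark~\ref{rem:contains}. We prove it in full. The simplification comes from taking $au$ as the unknown in $\dv(a\nabla u)=0$, in place of the customary $\sqrt a\,u$. The equation for $au$ is the adjoint of an equation with a bounded drift, and so the classical $L^2$ Carleman estimate is enough. Altogether, the argument uses only textbook results.

Section~\ref{sec:setup} fixes the equations and the data. Section~\ref{sec:results} states the results and explains what is taken from earlier work. Section~\ref{sec:proofs} contains the proofs.

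\section{Setup of the problem}\label{sec:setup}

\subsection{The equations and the unknowns}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and $M\in\mathbb N$. In the static, source-free model of \cite{AGS}, the concentrations $c=(c_1,\dots,c_M)$ and the temperature $T$ satisfy
\begin{equation}\label{eq:system}
\begin{cases}
\dv\bigl(D_i(c,T,x)\nabla c_i\bigr)=0&\text{in }\Omega,\quad 1\le i\le M,\\
\dv\bigl(\epsilon\,\nabla(\phi(c,T,x))\bigr)=q\cdot c&\text{in }\Omega,\\
(c,T)=(\gamma,\tau)&\text{on }\partial\Omega.
\end{cases}
\end{equation}
The charges $q\in\R^M$ and the coefficient $\epsilon\in C^{0,\beta}(\overline\Omega)$, $0<\beta\le1$, are known, and $\epsilon\ge\lambda$ for some $\lambda>0$. The unknowns are the diffusion coefficients $D=(D_1,\dots,D_M)$ and the potential $\phi$, which are functions of $(p,s,x)\in\R^M\times\R\times\overline\Omega$. We call $(D,\phi)$ \emph{admissible} if all these functions are Lipschitz continuous and
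\begin{equation}\label{eq:ellipt}
\lambda\le D_i\le\lambda^{-1},\qquad
\phi(p,s',x)-\phi(p,s,x)\ge\lambda(s'-s)\quad\text{for }s'\ge s.
\end{equation}

Solutions are weak solutions in $H^1(\Omega)^{M+1}$, and $\Hh=W^{\frac12,2}(\partial\Omega)$. We use the following standard fact without further comment. If $G$ is Lipschitz and $v$ is a vector of $H^1(\Omega)$ functions, then $G(v,\cdot)$ belongs to $H^1(\Omega)$ and has trace $G(v|_{\partial\Omega},\cdot)$. In particular, such compositions preserve $\Hh$.

\subsection{The measurements}

The normal trace of a divergence-free field $X\in L^2(\Omega)^3$ is the element of $H^{-1/2}(\partial\Omega)$ defined by
\[
\langle\mathcal N\cdot X,v|_{\partial\Omega}\rangle=\int_\Omega X\cdot\nabla v\,dx,\qquad v\in H^1(\Omega).
\]
The \emph{fluxes} of a solution of \eqref{eq:system} are the $M$ normal traces $\mathcal N\cdot(D_i(c,T,x)\nabla c_i)$.

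\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textbf{The inverse problem.} For prescribed $(\gamma,\tau)\in\Hh^{M+1}$ one observes the boundary voltages $\phi(\gamma(x),\tau(x),x)-\phi(\gamma(y),\tau(y),y)$ and the fluxes. When $\gamma$ is constant, one also observes $T$ in $\Omega$. Determine $D$ and $\phi$.
\end{minipage}}

\section{Main results}\label{sec:results}

\subsection{The forward problem}

The next statement gives a meaning to the measurements. It is the part of \cite[Theorems 3.1 and 3.2]{AGS} that enters the main theorem, and we prove it in Section~\ref{sec:forward}.

\begin{thm}[Solvability]\label{thm:forward}
If $(D,\phi)$ is admissible, then \eqref{eq:system} has a solution for every $(\gamma,\tau)\in\Hh^{M+1}$. If $\gamma$ is constant, the solution is unique and $c\equiv\gamma$.
\end{thm}

\subsection{The inverse problem}

\begin{thm}[Unique reconstruction]\label{thm:main}
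Let $(D^1,\phi^1)$ and $(D^2,\phi^2)$ be admissible. Then (i) and (ii) are equivalent.
\begin{enumerate}[label=(\roman*)]
\item
\begin{enumerate}[label=(\alph*)]
\item For every $(\gamma,\tau)\in\Hh^{M+1}$, the voltage $\phi^j(\gamma(x),\tau(x),x)-\phi^j(\gamma(y),\tau(y),y)$ is independent of $j$ for $\mathcal H^2$-a.e.\ $x,y\in\partial\Omega$.
\item For every $(\gamma,\tau)\in\Hh^{M+1}$, some solution of \eqref{eq:system} for $(D^1,\phi^1)$ and some solution for $(D^2,\phi^2)$ have the same fluxes.
\item For every $(\gamma,\tau)\in\R^M\times\Hh$, the two temperatures given by Theorem~\ref{thm:forward} agree a.e.\ in $\Omega$.
\end{enumerate}
\item On $\R^{M+1}\times\overline\Omega$, we have $D^1=D^2$ and $\phi^1-\phi^2$ is constant.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 3.5]{AGS}. There, $\partial\Omega$ is connected and of class $C^{1,\beta}$, the $D^j_i$ are bounded and Lipschitz with $D_i^j\ge\lambda$, and the $\phi^j$ are $C^1$ with bounded gradient and $\partial_s\phi^j\ge\lambda$. On a bounded Lipschitz domain a bounded gradient implies Lipschitz continuity, so these pairs are admissible after decreasing $\lambda$.

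For a measurable function $a$ bounded between positive constants and for $f\in\Hh$, let $u[a,f]\in H^1(\Omega)$ be the solution of $\dv(a\nabla u)=0$ with trace $f$. We write $\Lambda_af=\mathcal N\cdot(a\nabla u[a,f])$. The linear result behind Theorem~\ref{thm:main} is due to Haberman \cite{Hab} and to Caro and Rogers \cite{CR}. We prove it in Section~\ref{sec:linear}, independently of the preceding sections.

\begin{thm}[Lipschitz conductivities]\label{thm:linear}
Let $a_1,a_2$ be positive Lipschitz functions on $\overline\Omega$. If $\Lambda_{a_1}=\Lambda_{a_2}$, then $a_1=a_2$.
\end{thm}

The proof that (i) implies (ii) runs as follows.
\begin{itemize}
\item Affine boundary data show that $\phi^1-\phi^2$ is constant over $\partial\Omega$.
\item Along a solution with constant concentrations, $\phi^1-\phi^2$ solves a homogeneous Dirichlet problem, up to this constant. The graphs of these solutions cover $\R^{M+1}\times\overline\Omega$.
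\item Near each such solution, the fluxes equate two linear Dirichlet-to-Neumann maps, and Theorem~\ref{thm:linear} applies.
\end{itemize}

\begin{rem}\label{rem:contains}
Take $M=1$, $q=0$, $\epsilon=1$, $\phi^j(p,s,x)=s$ and $D^j_1(p,s,x)=a_j(x)$. Then (i,a) and (i,c) hold automatically, while (i,b) says that $\Lambda_{a_1}=\Lambda_{a_2}$. Thus Theorem~\ref{thm:linear} is a special case of Theorem~\ref{thm:main}.
\end{rem}

\subsection{Comparison to earlier proofs}

\paragraph{The quasi-linear system.}
From \cite{AGS} we keep the elimination of the temperature, the fixed point approach to existence with its energy estimate, and the use of an additive constant to reach a prescribed value of the state. Perturbing constant boundary data is the method of Sun \cite{Sun}. The linearisation lemma \cite[Lemma 4.6]{AGS} works with H\"older coefficients, smooth boundary data and gradient bounds up to the boundary, and is followed by a density argument. Here none of this is needed, because Lemma~\ref{lem:cont} serves for both the forward and the inverse problem. We also never differentiate $\phi$ or its inverse, which is why Lipschitz potentials and disconnected boundaries are allowed.

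\paragraph{The Calder\'on problem.}
We follow the scheme of Calder\'on \cite{Cal} and of Sylvester and Uhlmann \cite{SU}, based on complex geometrical optics solutions. The norms \eqref{eq:norms} and the averaging in Lemma~\ref{lem:avg} are due to Haberman and Tataru \cite{HT}. Our proof of that lemma is close to the one in \cite{Hab}, which is credited there to ideas of Nguyen and Spirn. The identity \eqref{eq:identity} is a form of Alessandrini's identity, as used by Brown \cite{Br}. Boundary determination goes back to Kohn and Vogelius \cite{KV} and, in the Lipschitz case, to Alessandrini \cite{Al}. We obtain it by compactness, in the spirit of the monotonicity method \cite{HU}. The Carleman estimate with a convexified weight, and its use to absorb a bounded drift, are classical; see \cite{KSU,DKSU} and, for the conductivity equation, \cite{KU}.

The proofs of Theorem~\ref{thm:linear} known to us pass to a Schr\"odinger equation whose potential lies only in $H^{-1}$, and the main work is to solve that equation. Haberman \cite{Hab} uses the Stein--Tomas theorem and dyadic decompositions. Caro and Rogers \cite{CR} shift the Carleman estimate to spaces of negative order by commutator estimates. The simplest earlier proof that we know, by Caro, Garc\'ia-Ferrero and Rogers \cite{CGR}, builds weighted spaces with a second parameter in which a Neumann series converges. Lemma~\ref{lem:cgo} replaces these constructions by one application of the Hahn--Banach theorem in $L^2$ and one cut-off. We have not found this shortcut in the literature. The recent preprints \cite{CJLT,Hol} pursue the different goal of lowering the regularity of the conductivity.

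\section{Proofs}\label{sec:proofs}

Besides basic Sobolev space theory, functional analysis and Fourier analysis, we use two results from \cite{GT}.
\begin{itemize}
\item \emph{Schauder's fixed point theorem} \cite[Corollary 11.2]{GT}. A continuous map of a Banach space into itself with precompact range has a fixed point.
\item \emph{Schauder regularity} \cite[Theorem 8.34]{GT}. If $B$ is a ball, $0<\alpha<1$, $\epsilon\in C^{0,\alpha}(\overline B)$ is positive and $g$ is bounded, then the solution in $H^1_0(B)$ of $\dv(\epsilon\nabla\sigma)=g$ belongs to $C^{1,\alpha}(\overline B)$.
\end{itemize}
An unlabelled norm is an $L^2$ norm.

\subsection{The forward problem}\label{sec:forward}

\begin{lem}[Continuity in the coefficient]\label{lem:cont}
Equip $\{a:\lambda\le a\le\lambda^{-1}\}$ with the metric of $L^2(\Omega)$, and fix $f\in\Hh$. On this set, $a\mapsto u[a,f]\in H^1(\Omega)$ is bounded and continuous, and $a\mapsto\Lambda_af\in H^{-1/2}(\partial\Omega)$ is continuous.
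\end{lem}

\begin{proof}
Let $u=u[a,f]$ and $u'=u[a',f]$. Testing both equations with $u'-u\in H^1_0(\Omega)$ gives
\[
\int_\Omega a'|\nabla(u'-u)|^2dx=\int_\Omega(a-a')\nabla u\cdot\nabla(u'-u)\,dx,
\]
so that $\lambda\|\nabla(u'-u)\|\le\|(a-a')\nabla u\|$. For fixed $a$, the right-hand side is bounded in $a'$. It tends to zero as $a'\to a$, by dominated convergence along a.e.\ convergent subsequences. Poincar\'e's inequality gives the first claim. It also follows that $a'\nabla u'\to a\nabla u$ in $L^2$, which gives the second.
\end{proof}

We now eliminate the temperature. By \eqref{eq:ellipt}, the map $s\mapsto\phi(p,s,x)$ has an inverse $h(p,\cdot,x)$ defined on $\R$. The function $h$ is Lipschitz, since for $\theta=h(p,s,x)$ and $\theta'=h(p',s',x')$ we have
\[
\lambda|\theta-\theta'|\le|\phi(p,\theta,x)-\phi(p,\theta',x)|\le|s-s'|+|\phi(p',\theta',x')-\phi(p,\theta',x)|.
\]
Fix $\eta\in\Hh$. For $v\in L^2(\Omega)^M$, let $\sigma_v\in H^1(\Omega)$ solve $\dv(\epsilon\nabla\sigma_v)=q\cdot v$ with trace $\eta$, and put
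\begin{equation}\label{eq:reduced}
T_v=h(v,\sigma_v,\cdot),\qquad a_i[v]=D_i(v,T_v,\cdot).
\end{equation}
The map $v\mapsto\sigma_v$ is continuous from $L^2$ to $L^2$, and hence so is $v\mapsto a_i[v]$. Suppose that $\phi(\gamma,\tau,\cdot)=\eta$. Then the equation for the potential and the boundary condition for $T$ say precisely that $\phi(c,T,\cdot)=\sigma_c$. Therefore
\begin{equation}\label{eq:equiv}
(c,T)\text{ solves \eqref{eq:system}}\quad\Longleftrightarrow\quad T=T_c\ \text{ and }\ c_i=u\bigl[a_i[c],\gamma_i\bigr]\text{ for all }i.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:forward}]
Take $\eta=\phi(\gamma,\tau,\cdot)$. By Lemma~\ref{lem:cont} and Rellich's theorem, the map $v\mapsto(u[a_i[v],\gamma_i])_{i=1}^M$ is continuous on $L^2(\Omega)^M$ and has precompact range. It thus has a fixed point, and \eqref{eq:equiv} gives a solution. If $\gamma$ is constant, this map is identically equal to $\gamma$, so $(\gamma,T_\gamma)$ is the only solution.
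\end{proof}

\subsection{Boundary and interior measurements}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (ii) holds, the two systems have the same solutions, and (i) follows from Theorem~\ref{thm:forward}. Conversely, assume (i) and set $\Phi=\phi^1-\phi^2$.

\smallskip
\textit{Step 1: The potential on the boundary.}
Let $z,z'\in\R^{M+1}$ and let $x\ne y$ be points of $\partial\Omega$. Choose for $(\gamma,\tau)$ an affine map with value $z$ at $x$ and value $z'$ at $y$. By (i,a), the continuous function $\Phi(\gamma,\tau,\cdot)$ is constant a.e., and hence everywhere, on $\partial\Omega$. Thus $\Phi(z,x)=\Phi(z',y)$. Comparison with a third point covers the case $x=y$. So $\Phi$ equals a constant $r$ on $\R^{M+1}\times\partial\Omega$.

\smallskip
\textit{Step 2: The potential in the interior.}
Fix $(\mu,s,y)\in\R^M\times\R\times\overline\Omega$. Extend $\epsilon$ to a positive H\"older function on a closed ball containing $\overline\Omega$. Schauder regularity provides a Lipschitz solution $\sigma$ of $\dv(\epsilon\nabla\sigma)=q\cdot\mu$ in $\Omega$. By adding a constant we arrange that $\sigma(y)=\phi^1(\mu,s,y)$. Let $h$ be the inverse of $\phi^1$ and put $T=h(\mu,\sigma,\cdot)$. Then $T$ is Lipschitz, $T(y)=s$, and $(\mu,T)$ solves the first system with its own boundary values. By (i,c), it solves the second system as well. Subtracting the two equations for the potential, we find
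\[
\dv\bigl(\epsilon\nabla(\Phi(\mu,T,\cdot))\bigr)=0\ \text{ in }\Omega,\qquad\Phi(\mu,T,\cdot)=r\ \text{ on }\partial\Omega.
\]
Hence $\Phi(\mu,T,\cdot)\equiv r$, and evaluation at $y$ gives $\Phi(\mu,s,y)=r$. Since $(\mu,s,y)$ was arbitrary, $\Phi\equiv r$. Adding $r$ to $\phi^2$ does not change the solutions, so we may assume from now on that $\phi^1=\phi^2$.

\smallskip
\textit{Step 3: The diffusion coefficients.}
Keep $\mu,s,y,\sigma,T$ as in Step 2. Let $a^j_i[v]$ be given by \eqref{eq:reduced} with $D=D^j$ and $\eta=\sigma|_{\partial\Omega}$, so that $a^j_i[\mu]=D^j_i(\mu,T,\cdot)$. For $f\in\Hh$ and $t>0$, apply (i,b) to
\[
\gamma=\mu+t(f,\dots,f),\qquad\tau=h(\gamma,\eta,\cdot).
\]
We obtain two solutions with equal fluxes, whose concentrations we call $c^{1,t}$ and $c^{2,t}$. By \eqref{eq:equiv} and the linearity of $u[a,\cdot]$,
\[
c^{j,t}_i=\mu_i+t\,u\bigl[a_i^j[c^{j,t}],f\bigr].
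\]
The factor $t$ therefore cancels from the equality of the fluxes, leaving
\[
\Lambda_{a^1_i[c^{1,t}]}f=\Lambda_{a^2_i[c^{2,t}]}f\qquad\text{for every }t>0.
\]
The boundedness in Lemma~\ref{lem:cont} shows that $c^{j,t}\to\mu$ in $L^2$ as $t\to0$. Hence $a_i^j[c^{j,t}]\to a_i^j[\mu]$ in $L^2$, and the same lemma gives $\Lambda_{a^1_i[\mu]}f=\Lambda_{a^2_i[\mu]}f$. Here $f$ is arbitrary and both coefficients are Lipschitz. By Theorem~\ref{thm:linear}, $D^1_i(\mu,T,\cdot)=D^2_i(\mu,T,\cdot)$ on $\overline\Omega$. Evaluation at $y$ gives $D^1_i(\mu,s,y)=D^2_i(\mu,s,y)$.
\end{proof}

\subsection{The linear problem}\label{sec:linear}

It remains to prove Theorem~\ref{thm:linear}. Solutions may now be complex-valued. The dot product and the pairing $\langle\cdot,\cdot\rangle$ are bilinear.

\subsubsection{An integral identity}

\begin{lem}\label{lem:identity}
Under the hypotheses of Theorem~\ref{thm:linear}, put $b_j=\sqrt{a_j}$ and $\ell=\log(b_2/b_1)$. Then $\ell=0$ on $\partial\Omega$. Moreover, if $u_j\in H^1(\Omega)$ and $\dv(a_j\nabla u_j)=0$ for $j=1,2$, then
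\begin{equation}\label{eq:identity}
\int_\Omega b_1b_2\,\nabla\ell\cdot\nabla(u_1u_2)\,dx=0.
\end{equation}
\end{lem}

\begin{proof}
\textit{Step 1: Boundary values.}
Suppose that $\ell(x_0)\neq0$ for some $x_0\in\partial\Omega$. By symmetry we may assume that $a_2-a_1\ge\delta$ on $\Omega\cap B_{2\delta}$ for some $\delta>0$, where the balls are centred at $x_0$. Consider the infinite-dimensional space of functions $u=u[a_2,f]$ with $f$ real and supported in $B_\delta$. Dirichlet's principle gives
\[
\int_\Omega a_2|\nabla u|^2dx=\langle\Lambda_{a_1}f,f\rangle\le\int_\Omega a_1|\nabla u|^2dx,
\]
and hence $\|\nabla u\|_{L^2(\Omega\cap B_{2\delta})}\le C\|\nabla u\|_{L^2(\Omega\setminus B_{2\delta})}$. Let $\chi$ be smooth, equal to $0$ on $B_\delta$ and to $1$ outside $B_{2\delta}$. Testing the equation with $\chi^2u\in H^1_0(\Omega)$ gives $\|\chi\nabla u\|\le C\|u\|$. Thus $\|u\|_{H^1(\Omega)}\le C\|u\|$ on an infinite-dimensional space, which contradicts Rellich's theorem.

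\smallskip
\textit{Step 2: The identity.}
Let $f_j$ be the trace of $u_j$. By Step 1, the functions $e^{\ell}u_2$ and $e^{-\ell}u_1$ have traces $f_2$ and $f_1$. Since $a_1e^\ell=a_2e^{-\ell}=b_1b_2$, using them as test functions gives
\begin{align*}
\langle\Lambda_{a_1}f_1,f_2\rangle&=\int_\Omega b_1b_2\,\nabla u_1\cdot(\nabla u_2+u_2\nabla\ell)\,dx,\\
\langle\Lambda_{a_2}f_2,f_1\rangle&=\int_\Omega b_1b_2\,\nabla u_2\cdot(\nabla u_1-u_1\nabla\ell)\,dx.
\end{align*}
The left-hand sides agree, because $\Lambda_{a_1}=\Lambda_{a_2}$ is symmetric. Subtracting gives \eqref{eq:identity}.
\end{proof}

\subsubsection{Complex geometrical optics solutions}

We call $\zeta\in\C^3$ \emph{null} if $\zeta\cdot\zeta=0$. For null $\zeta$, the operator $\Delta_\zeta=e^{-\zeta\cdot x}\Delta e^{\zeta\cdot x}=(\nabla+\zeta)\cdot(\nabla+\zeta)$ has symbol $p_\zeta(\xi)=-|\xi|^2+2i\zeta\cdot\xi$. For $|\zeta|\ge1$ and $\theta\in\R$, set
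\begin{equation}\label{eq:norms}
m_\zeta=|\zeta|+|p_\zeta|,\qquad\|f\|_{\zeta,\theta}=\|m_\zeta^\theta\widehat f\,\|,
\end{equation}
where the Fourier transform is unitary. For fixed $\zeta$, this is an equivalent norm on $H^{2\theta}(\R^3)$. Since $m_{-\zeta}(-\xi)=m_\zeta(\xi)$, we have
\begin{equation}\label{eq:dual}
|\langle f,g\rangle|\le\|f\|_{\zeta,-\theta}\,\|g\|_{-\zeta,\theta}.
\end{equation}
If $|\xi|\ge4|\zeta|$, then $|p_\zeta(\xi)|\ge|\xi|^2/2$. Treating this case and its complement separately, we get
\begin{equation}\label{eq:symbol}
|\zeta|+|\xi|\le5\,|\zeta|^{1/2}m_\zeta(\xi)^{1/2}\le5\,m_\zeta(\xi).
\end{equation}
From now on, constants $C$ do not depend on $\zeta$.

\begin{lem}\label{lem:cgo}
Let $a$ be a positive Lipschitz function on $\R^3$ that is constant outside a compact set, and let $b=\sqrt a$. For every null $\zeta$ with $|\zeta|$ sufficiently large, there is $w\in H^1(\R^3)$ such that $u=e^{\zeta\cdot x}(b+w)/a$ solves $\dv(a\nabla u)=0$ in $\Omega$ and
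\[
\|w\|_{\zeta,1/2}\le C\|\Delta b\|_{\zeta,-1/2}.
\]
\end{lem}

\begin{proof}
Put $A=\nabla\log a\in L^\infty$ and $L=\Delta+A\cdot\nabla$. Fix a ball $B$ and a function $\chi\in C_c^\infty(B)$ equal to $1$ near $\overline\Omega\cup\operatorname{supp}A$.

\smallskip
\textit{Step 1: The Carleman estimate.}
We claim that
\begin{equation}\label{eq:carleman}
\|e^{\zeta\cdot x}\psi\|_{-\zeta,1}\le C\|e^{\zeta\cdot x}L\psi\|,\qquad\psi\in C_c^\infty(B).
\end{equation}
Rotate the coordinates so that $\operatorname{Re}\zeta=te_1$, where $t=|\zeta|/\sqrt2$. Let $K=1+8\|A\|_\infty^2$ and $\rho=tx_1+Kx_1^2/2$. For large $t$, the derivative $\rho'=t+Kx_1$ satisfies $\rho'\ge t/2\ge\sqrt K$ on $B$. With $v=e^\rho\psi$, we have $e^\rho\Delta\psi=Pv+Qv$, where
\[
P=\Delta+\rho'^2,\qquad Q=-2\rho'\partial_1-K,\qquad[P,Q]=4K(\rho'^2-\partial_1^2).
\]
As $P$ is symmetric and $Q$ is skew-symmetric,
\[
\|e^\rho\Delta\psi\|^2=\|Pv\|^2+\|Qv\|^2+\langle[P,Q]v,\bar v\rangle\ge\|Pv\|^2+4K\|\rho'v\|^2.
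\]
On the other hand, $K\|Pv\|\|v\|\le\|Pv\|^2+K^2\|v\|^2$ and $K\le\rho'^2$ on $B$, so
\[
K\|\nabla v\|^2=K\|\rho'v\|^2-K\langle Pv,\bar v\rangle\le\|Pv\|^2+2K\|\rho'v\|^2.
\]
Together, these give $K(\|\nabla v\|^2+\|\rho'v\|^2)\le\|e^\rho\Delta\psi\|^2$. Since $e^\rho\nabla\psi=\nabla v-\rho'v\,e_1$, the choice of $K$ yields $\|e^\rho A\cdot\nabla\psi\|\le\frac12\|e^\rho\Delta\psi\|$. Therefore
\[
\tfrac t2\|e^\rho\psi\|\le\|e^\rho\Delta\psi\|\le2\|e^\rho L\psi\|.
\]
On $B$, the weights $e^\rho$ and $|e^{\zeta\cdot x}|$ are comparable, uniformly in $\zeta$. As $e^{\zeta\cdot x}\Delta\psi=\Delta_{-\zeta}(e^{\zeta\cdot x}\psi)$, the claim follows from Plancherel's theorem.

\smallskip
\textit{Step 2: A solution in $L^2$.}
By \eqref{eq:dual}, \eqref{eq:carleman} and $m_\zeta\ge|\zeta|$,
\[
|\langle\Delta b,e^{\zeta\cdot x}\psi\rangle|\le C|\zeta|^{-1/2}\|\Delta b\|_{\zeta,-1/2}\,\|e^{\zeta\cdot x}L\psi\|,\qquad\psi\in C_c^\infty(B).
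\]
The Hahn--Banach theorem thus provides $w_0\in L^2(B)$ with
\begin{equation}\label{eq:w0}
|\zeta|^{1/2}\|w_0\|\le C\|\Delta b\|_{\zeta,-1/2}
\end{equation}
and $\int_Bw_0\,e^{\zeta\cdot x}L\psi\,dx=\langle\Delta b,e^{\zeta\cdot x}\psi\rangle$ for all such $\psi$. In the sense of distributions, this reads
\begin{equation}\label{eq:adjoint}
\Delta_\zeta w_0-(\nabla+\zeta)\cdot(Aw_0)=\Delta b\quad\text{in }B.
\end{equation}

\smallskip
\textit{Step 3: The cut-off.}
Let $w=\chi w_0$. Since $\chi=1$ near the supports of $A$ and $\Delta b$, the product rule gives
\[
\Delta_\zeta w=\Delta b+(\nabla+\zeta)\cdot\bigl((A+2\nabla\chi)w_0\bigr)-w_0\Delta\chi\quad\text{in }\R^3.
\]
By \eqref{eq:symbol}, $\|\Delta_\zeta w\|_{\zeta,-1/2}\le\|\Delta b\|_{\zeta,-1/2}+C|\zeta|^{1/2}\|w_0\|$. Writing $m_\zeta^{1/2}=m_\zeta^{-1/2}(|p_\zeta|+|\zeta|)$ and using \eqref{eq:w0}, we obtain
\[
\|w\|_{\zeta,1/2}\le\|\Delta_\zeta w\|_{\zeta,-1/2}+|\zeta|^{1/2}\|w\|\le C\|\Delta b\|_{\zeta,-1/2}.
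\]
In particular, $w\in H^1(\R^3)$.

Finally, $Ab=2\nabla b$, so that $\Delta_\zeta b-(\nabla+\zeta)\cdot(Ab)=-\Delta b$. Adding this to \eqref{eq:adjoint} shows that $W=e^{\zeta\cdot x}(b+w)$ satisfies $\dv(\nabla W-AW)=0$ in $\Omega$. Since $\nabla W-AW=a\nabla(W/a)$, the lemma is proved.
\end{proof}

The bound in Lemma~\ref{lem:cgo} is small on average.

\begin{lem}\label{lem:avg}
Let $\omega\ne0$ be null, and let $\zeta(z)$, for $z\in\C$ with $|z|\ge1$, be a continuous family of null vectors such that $\zeta(z)-z\omega$ is bounded. For every $f\in H^{-1}(\R^3)$, the mean of $\|f\|^2_{\zeta(z),-1/2}$ over the annulus $R<|z|<2R$ tends to zero as $R\to\infty$.
\end{lem}

\begin{proof}
For a.e.\ $\xi$ we have $\omega\cdot\xi\ne0$, and we set $z_\xi=|\xi|^2/(2i\omega\cdot\xi)$. For large $R$ and $z$ in the annulus, $m_{\zeta(z)}\ge R/C$. Moreover, by \eqref{eq:symbol},
\[
|\xi|^2\,\frac{|z-z_\xi|}{|z_\xi|}=|p_{z\omega}(\xi)|\le|p_{\zeta(z)}(\xi)|+C|\xi|\le Cm_{\zeta(z)}(\xi).
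\]
Hence
\[
\frac{1+|\xi|^2}{m_{\zeta(z)}(\xi)}\le\frac CR+\frac{C|z_\xi|}{|z-z_\xi|}.
\]
The mean of $|z-z_\xi|^{-1}$ over the annulus is at most $C/\max(R,|z_\xi|)$. Indeed, if $|z_\xi|\le4R$ we integrate over the disc $|z-z_\xi|<6R$, and otherwise $|z-z_\xi|\ge|z_\xi|/2$. The mean in the statement is therefore at most
\[
C\int_{\R^3}\Bigl(\frac1R+\min\Bigl(1,\frac{|z_\xi|}R\Bigr)\Bigr)\frac{|\widehat f(\xi)|^2}{1+|\xi|^2}\,d\xi,
\]
which tends to zero by dominated convergence.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:linear}}

\begin{proof}
Extend each $a_j$ to a positive Lipschitz function on $\R^3$ that is constant outside a compact set. The two extensions need not agree outside $\Omega$. With the notation of Lemma~\ref{lem:identity}, consider the bounded linear functional
\[
I(v)=\int_\Omega b_1b_2\,\nabla\ell\cdot\nabla\Bigl(\frac{v}{b_1b_2}\Bigr)dx,\qquad v\in W^{1,1}(\Omega).
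\]
Fix $k\in\R^3$, on which the constants may now depend. Choose orthonormal vectors $e,e'$ orthogonal to $k$, and put $\omega=e+ie'$. For $z\in\C$ with $|z|\ge1$, let
\[
\zeta_j=\zeta_j(z)=(-1)^j\Bigl(z\omega+\frac{|k|^2}{16z}\,\bar\omega\Bigr)-\frac i2k,\qquad j=1,2.
\]
Since $\omega\cdot\omega=0$ and $\omega\cdot\bar\omega=2$, these vectors are null. They also satisfy $|\zeta_1|=|\zeta_2|$ and $\zeta_1+\zeta_2=-ik$.

For large $|z|$, let $u_j$ and $w_j$ be given by Lemma~\ref{lem:cgo} for $a_j$ and $\zeta_j$. Then
\[
b_1b_2u_1u_2=e^{-ik\cdot x}(1+w_1/b_1)(1+w_2/b_2),
\]
and \eqref{eq:identity} becomes
\[
-I(e^{-ik\cdot x})=\langle g_1,w_1\rangle+\langle g_2,w_2\rangle+I\Bigl(\frac{e^{-ik\cdot x}w_1w_2}{b_1b_2}\Bigr).
\]
Here $g_j\in H^{-1}(\R^3)$ is the functional $v\mapsto I(e^{-ik\cdot x}v/b_j)$, which does not depend on $z$. We have $\|w_j\|\le|\zeta_j|^{-1/2}\|w_j\|_{\zeta_j,1/2}$ and, by \eqref{eq:symbol}, $\|w_j\|_{H^1}\le C|\zeta_j|^{1/2}\|w_j\|_{\zeta_j,1/2}$. So the last term is bounded by
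\[
C\bigl(\|w_1\|_{H^1}\|w_2\|+\|w_1\|\,\|w_2\|_{H^1}\bigr)\le C\|w_1\|_{\zeta_1,1/2}\|w_2\|_{\zeta_2,1/2}.
\]
Using \eqref{eq:dual} for the other two terms, and then Lemma~\ref{lem:cgo}, we arrive at
\[
|I(e^{-ik\cdot x})|\le C\sum_{j=1}^2\Bigl(\|g_j\|^2_{-\zeta_j,-1/2}+\|\Delta b_j\|^2_{\zeta_j,-1/2}\Bigr).
\]
The left-hand side does not depend on $z$. Lemma~\ref{lem:avg} applies to each of the families $\pm\zeta_j$, so averaging over $R<|z|<2R$ and letting $R\to\infty$ gives $I(e^{-ik\cdot x})=0$.

Thus $I$ defines a compactly supported distribution on $\R^3$ whose Fourier transform vanishes. By the density of smooth functions, $I=0$ on $W^{1,1}(\Omega)$. Taking $v=b_1b_2\ell$ yields
\[
\int_\Omega b_1b_2|\nabla\ell|^2dx=0.
\]
Since $\ell=0$ on $\partial\Omega$, we conclude that $\ell=0$ in $\Omega$, that is, $a_1=a_2$.
\end{proof}

\end{document}
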